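\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tO}{\tilde{O}}

\title{Resolving the Regret of Stochastic and Adaptively Adversarial Submodular Bandits over Large Ground Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Maximizing a monotone submodular function under bandit feedback is a basic problem in online learning. In each of $T$ rounds, a learner picks at most $k$ out of $n$ elements and observes only the reward of the whole set. Starting with Streeter and Golovin~\cite{SG08}, efficient algorithms for this problem have had $(1-1/e)$-regret bounds that scale as $T^{2/3}$, and whether this rate is necessary was posed as an open problem~\cite{W23}. In this work, we show that the answer depends on how the rewards are generated. In the stochastic setting, the $T^{2/3}$ rate is not necessary. For $n\ge k^{11}$, we give a polynomial time algorithm with regret $\tO(\sqrt{nkT})$, which is optimal up to logarithmic factors even for linear rewards. The best previous bound was $\tO(n^{1/3}k^{2/3}T^{2/3})$. Against an adaptive adversary, the $T^{2/3}$ rate is necessary as long as $nk\le T\le nk^4$. More precisely, for large enough $k$ and $n\ge k^3$, we show that the minimax regret is $\Theta(\min\{T,(nk)^{1/3}T^{2/3},nk^3\})$. Our lower bound uses a symmetry gap instance whose symmetry is broken only at sets of low value.
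\end{abstract}

\section{Introduction}

Many sequential decision problems require a learner to repeatedly pick a small set of elements, and tell it only how well the set did as a whole. For example, a news site that fills $k$ slots from a catalog of $n$ articles may see whether a visitor stayed, but not which article deserves the credit. Similar articles are partial substitutes, so the reward is naturally modeled by a monotone submodular function. Efficient algorithms cannot guarantee a ratio better than $1-1/e$ for such functions even offline~\cite{NW78}. The standard performance measure is therefore the $(1-1/e)$-regret, which we simply call regret.

Streeter and Golovin~\cite{SG08} obtained regret $\tO(kn^{1/3}T^{2/3})$ over $T$ adversarial rounds. Recently, Wan and Zhang~\cite{WZ26} obtained $\tO(n^{1/3}k^{2/3}T^{2/3})$, even for matroid constraints. In the stochastic setting, Nie et al.~\cite{N22} obtained $\tO(n^{1/3}k^{4/3}T^{2/3})$, and Fourati et al.~\cite{F24} improved this to $\tO(n^{1/3}k^{2/3}T^{2/3})$. The exponent $2/3$ has the same source in all these works: the algorithm learns by playing sets that earn little, so it must separate exploration from exploitation. Tajdini et al.~\cite{TJJ24} proved that this exponent is unavoidable for a stronger benchmark based on the greedy solution, but their bound does not apply to the $(1-1/e)$-regret. Wan et al.~\cite{W23} list proving or disproving the optimality of $T^{2/3}$ as an open problem. Two questions thus remain.
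\begin{itemize}
\item When the rewards are noisy evaluations of a fixed function, is the $T^{2/3}$ rate necessary? Or can one match the regret of linear rewards?
\item Can an adversary force the $T^{2/3}$ rate? If so, for which horizons, and with what dependence on $n$ and $k$?
\end{itemize}
We answer the first question, and answer the second for adaptive adversaries, in both cases for ground sets of size at least a fixed power of $k$.

\paragraph{Stochastic setting.}
We give a polynomial time algorithm with regret $\tO(\sqrt{nkT})$ for $n\ge k^{11}$ (Theorem~\ref{thm:stoch}). Linear rewards with Gaussian noise already force regret $\Omega(\min\{T,\sqrt{nkT}\})$ (Theorem~\ref{thm:stochlb}), so this is optimal up to logarithmic factors. Our algorithm still separates exploration from exploitation. The improvement comes from finding a $(1-1/e-\eps)$-approximation with about $nk/\eps$ noisy queries. The dependence on $\eps$ is $1/\eps$, rather than the $1/\eps^2$ needed to estimate a value to accuracy $\eps$.

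\paragraph{Adversarial setting.}
We prove that, for large enough $k$ and $n\ge k^3$, an adaptive adversary can force regret $\Omega(\min\{T,(nk)^{1/3}T^{2/3},nk^3\})$ (Theorem~\ref{thm:advlb}). To the best of our knowledge, this is the first $T^{2/3}$ lower bound for the $(1-1/e)$-regret that holds for all algorithms. A short algorithm built from known tools matches it up to a constant factor (Theorem~\ref{thm:adv}). The last term in the minimum reflects the classical fact that the greedy ratio $1-(1-1/k)^k$ exceeds $1-1/e$ by $\Theta(1/k)$. Our upper bound also covers oblivious adversaries. Our lower bound does not, and we leave the exact regret against them open.

\subsection{Related work}

\paragraph{Submodular bandits.}
Niazadeh et al.~\cite{Ni21} gave a general transformation of greedy algorithms into bandit algorithms with $T^{2/3}$-type regret, and proved a lower bound for their framework. Wan et al.~\cite{W23} handled partition matroids, and Nikolaou and Terzi~\cite{NT26} recently revisited the adversarial problem. In a contextual model with a regression oracle, Foster and Rakhlin~\cite{FR21} obtained a $\sqrt T$ rate for the ratio $1/2$, but only a $T^{2/3}$ rate for $1-1/e$.

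\paragraph{Sources of our techniques.}
Our adversarial results follow the outline of the work of Mualem and Feldman~\cite{MF22} on non-monotone DR-submodular maximization over general convex sets. They match two arguments. One is a Frank-Wolfe method whose directions come from online linear optimizers fed with unbiased gradient estimates, following~\cite{SG08,CHK18}. The other is a symmetry gap argument, following Vondr\'ak~\cite{V13}, which shows that a randomly scrambled instance is indistinguishable from an instance that does not depend on the scrambling.

We use a similar pair in Sections~\ref{sec:adv} and~\ref{sec:lb}. Our hard function is a perturbation of the one of Nemhauser and Wolsey~\cite{NW78}. Serving all the steps by one optimizer is the non-oblivious technique of~\cite{FW14,Z22,W23}, and our regularizer is due to Audibert and Bubeck~\cite{AB09}.

In Section~\ref{sec:stoch}, we apply an indistinguishability argument to our own algorithm, and show that its run hardly depends on whether a given optimal element is being tested. That section also uses greedy selection from random samples~\cite{BFS17,M15}, the sample-and-prune idea of~\cite{K15}, and the observation of~\cite{NW78} that knowing some optimal elements improves the greedy ratio. Its use of random thresholds is reminiscent of the Ranking algorithm~\cite{KVV90}.

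\subsection{Paper organization}
Section~\ref{sec:prelim} defines the two settings and states some known lemmata. Section~\ref{sec:adv} gives the adversarial algorithm, which also serves as a warm-up. Section~\ref{sec:stoch} gives the stochastic algorithm, and Section~\ref{sec:lb} proves the lower bounds.

\section{Preliminaries}\label{sec:prelim}

Let $2\le k\le n$ and $\alpha=1-1/e$. A set $S\subseteq[n]$ is \emph{feasible} if $|S|\le k$. A \emph{reward function} is a monotone submodular function $f\colon2^{[n]}\to[0,1]$ with $f(\varnothing)=0$. We write $f(i\mid S)=f(S\cup\{i\})-f(S)$. In each round $t\in[T]$, the learner plays a feasible set $S_t$. The horizon $T$ is known, and $\tO$ hides factors polylogarithmic in $nT$.

In the \emph{stochastic} setting, there is one unknown reward function $f$, and the learner observes $f(S_t)+\eta_t$. Given the past and $S_t$, the noise $\eta_t$ has mean zero and is $1$-sub-Gaussian. The regret is $\alpha T\cdot\OPT-\E[\sum_tf(S_t)]$, where $\OPT=\max_{|S|\le k}f(S)$.

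In the \emph{adversarial} setting, an adversary who has seen $S_1,\dots,S_{t-1}$ picks a reward function $f_t$, possibly at random. The learner picks $S_t$ without seeing $f_t$, and then observes $f_t(S_t)$. As in~\cite{MF22}, the regret is
\[
\alpha\cdot\max_{|O|\le k}\E\Big[\sum_tf_t(O)\Big]-\E\Big[\sum_tf_t(S_t)\Big]\enspace.
\]

For $x\in[0,1]^n$, let $R(x)$ be a random set containing each element $i$ independently with probability $x_i$. The multilinear extension of a set function $g$ is $x\mapsto\E[g(R(x))]$. If $g$ is submodular, this extension is concave along non-negative directions. In particular, if $g$ is also non-negative, then keeping each element of a set with probability $p$ keeps at least a $p$ fraction of its value in expectation.

We need three known lemmata. The third is the standard analysis of mirror descent with the regularizer of~\cite{AB09}, and we prove it in Appendix~\ref{app:md}.

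\begin{lemma}[\cite{CVZ10}]\label{lem:round}
Given $x\in[0,1]^n$ and an integer $r\ge\|x\|_1$, one can efficiently sample a set $B$ such that $|B|\le r$, $\Pr[i\in B]=x_i$ for every $i$, and $\E[g(B)]\ge\E[g(R(x))]$ for every submodular $g$.
\end{lemma}

\begin{lemma}[\cite{Fr75}]\label{lem:freedman}
Consider martingale differences bounded by $B$ in absolute value, whose conditional variances always sum to at most $V$. The probability that some partial sum has absolute value at least $s$ is at most $2\exp(-s^2/(2V+2Bs/3))$.
\end{lemma}

\begin{lemma}\label{lem:md}
Let $\cK$ be the set of probability vectors on $[n]$ whose entries are at least $\eps/n$, and let $\eta>0$. There is an efficient online algorithm that picks $p^{(t)}\in\cK$ before seeing $d^{(t)}\in\mathbb{R}^n$, and has the following guarantee. If $\eta\,(p^{(t)}_i)^{1/2}d^{(t)}_i\le1/2$ for all $i$ and $t$, then every $u\in\cK$ obeys
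\[
\sum_t\langle u-p^{(t)},d^{(t)}\rangle\le\frac{2\sqrt n}{\eta}+2\eta\sum_t\sum_i(p^{(t)}_i)^{3/2}(d^{(t)}_i)^2\enspace.
\]
\end{lemma}

\section{Adversarial Maximization}\label{sec:adv}

In this section, we analyze Algorithm~\ref{alg:adv}, which has a parameter $\eps\in(0,1/2]$. It views $k$ independent draws from a distribution $p$ as $k$ Frank-Wolfe steps in the direction $p$. A single exploration round gives it an unbiased gradient estimate for all the elements at once. Let $q=1-1/k$ and $\pi_j=j^{-1/2}/Z$ for $j\in[k]$, where $Z=\sum_{j=1}^kj^{-1/2}\le2\sqrt k$.

\begin{algorithm}[ht]
\DontPrintSemicolon
Start the algorithm of Lemma~\ref{lem:md} with $\eta=\eps^2/(8k\sqrt n)$.\;
\For{$t=1$ \KwTo $T$}{
Let $p$ be the vector picked by this algorithm.\;
With probability $1-\eps$, play the set of $k$ independent draws from $p$, and let $d\leftarrow0$.\;
Otherwise, draw $j\sim\pi$ and play the set $S_t$ of $j$ independent draws from $p$. Let $N_i$ be the number of draws equal to $i$, and let $d_i\leftarrow\frac{q^{k-j}}{\eps\pi_j}f_t(S_t)\big(\frac{N_i}{jp_i}-1\big)$.\;
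Pass $d$ to the algorithm of Lemma~\ref{lem:md}.\;
}
\caption{\texttt{Bandit Frank-Wolfe}$(\eps)$}\label{alg:adv}
\end{algorithm}

\begin{theorem}\label{thm:adv}
For a suitable $\eps$, Algorithm~\ref{alg:adv} has regret $O(\min\{T,(nk)^{1/3}T^{2/3},nk^3\})$ in the adversarial setting.
\end{theorem}

For the next two lemmata, fix a round and condition on $p$ and $f=f_t$. Let $R_j$ be the set of $j$ draws from $p$, and define $\phi_j=\E[f(R_j)]$ and $g_j(i)=\E[f(i\mid R_j)]$. Note that $\phi_{j+1}=\phi_j+\langle p,g_j\rangle$.

\begin{lemma}\label{lem:lin}
Let $|O|=k$ and $u=(1-\eps)\one_O/k+\eps\one/n$. Then $(1-q^k-\eps)f(O)-\phi_k\le\E[\langle u-p,d\rangle]$.
\end{lemma}
\begin{proof}
By monotonicity and submodularity, $\sum_{o\in O}g_j(o)\ge f(O)-\phi_j$. Hence, $\langle u,g_j\rangle\ge(f(O)-\phi_j)/k-\eps f(O)/k$, which gives
\[
f(O)-\phi_{j+1}\le q\,(f(O)-\phi_j)+\langle u-p,g_j\rangle+\eps f(O)/k\enspace.
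\]
Unrolling yields $(1-q^k-\eps)f(O)-\phi_k\le\langle u-p,\sum_{j=1}^kq^{k-j}g_{j-1}\rangle$. With $j$ draws, we have $\E[f(R_j)N_i]=jp_i(\phi_{j-1}+g_{j-1}(i))$. Thus, $\E[d]$ differs from $\sum_jq^{k-j}g_{j-1}$ by a multiple of $\one$, and $\one$ is orthogonal to $u-p$.
\end{proof}

\begin{lemma}\label{lem:var}
$\E[\sum_ip_i^{3/2}d_i^2]\le\frac{2k\sqrt n}{\eps}\big(3\phi_k+\frac1n\sum_if(\{i\})\big)$.
\end{lemma}
\begin{proof}
Fix $i$ and $j$. Let $\psi$ be the expected value of $j$ draws from $p$ conditioned to differ from $i$. Keeping each of these draws with probability $1-p_i$ shows that $(1-p_i)\psi\le\phi_j\le\phi_k$. We also have $f(R_j)^2\le f(\{i\})+f(R_j\setminus\{i\})$ and $\E[f(R_j\setminus\{i\})\mid N_i]\le\psi$. Therefore,
\[
\E[f(R_j)^2(N_i-jp_i)^2]\le jp_i(1-p_i)(f(\{i\})+\psi)\le jp_i(f(\{i\})+\phi_k)\enspace.
\]
Since $\sum_j1/(j\pi_j)=Z^2\le4k$, the left side of the lemma is at most $\frac{4k}{\eps}\sum_i\sqrt{p_i}\,(f(\{i\})+\phi_k)$. To finish, use $\sqrt{p_i}\le\frac{\sqrt n}{2}(p_i+1/n)$ and $\sum_ip_if(\{i\})=\phi_1\le\phi_k$.
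\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:adv}]
Lemma~\ref{lem:md} applies because $d_i\le2k/(\eps p_i)$ and $p_i\ge\eps/n$, so $\eta\sqrt{p_i}\,d_i\le\sqrt\eps/4$. Let $V=\max_{|O|\le k}\E[\sum_tf_t(O)]$, and let $\Phi$ be the expected sum of $\phi_k$ over all the rounds. Singletons are feasible, so Lemmata~\ref{lem:md}, \ref{lem:lin} and~\ref{lem:var} give
\[
(1-q^k-\eps)V-\Phi\le16nk/\eps^2+\tfrac\eps2(3\Phi+V)\enspace.
\]
The expected reward is at least $(1-\eps)\Phi$, and hence, at least $(1-q^k-4\eps)V-16nk/\eps^2$. As $q^k\le1/e-1/(7k)$, the regret is at most $(4\eps-\frac1{7k})V+16nk/\eps^2$. The regret is also at most $T$, and so is $V$. The theorem follows by taking the better of $\eps=1/(28k)$ and $\eps=\min\{1/2,(nk/T)^{1/3}\}$.
\end{proof}

\section{Stochastic Maximization}\label{sec:stoch}

In this section, we prove our main algorithmic result.

\begin{theorem}\label{thm:stoch}
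There is a polynomial time algorithm with regret $\tO(\sqrt{(n+k^{11})kT})$ in the stochastic setting.
\end{theorem}

We derive it from an offline statement. A \emph{sign oracle} for $f$ answers a feasible query $S$ with a fresh random sign in $\{-1,1\}$ whose mean is $f(S)$.

\begin{theorem}\label{thm:offline}
Let $f$ be a reward function with values in $[0,1/2]$, given by a sign oracle. Let $v\in(0,1]$, and let $L\ge C\log(n/v)$ for a large enough absolute constant $C$. Assume that $n\ge(kL)^{11}$ and $\eps\in[1/(kL),1]$. There is an efficient algorithm that makes $O(nkL^8/(\eps v^2))$ queries and outputs a sampler for a random feasible set $A$. If $v/16\le\OPT\le v$, then
\[
\E[f(A)]\ge\Big(\alpha+\frac1{60k}\Big)\OPT-O(\eps v)\enspace.
\]
\end{theorem}

The idea is as follows. Estimating all the marginals to relative accuracy $\theta$ takes $nk/\theta^2$ queries, even when each query tests about $k$ elements. We instead test only a random $\theta$ fraction of the elements to accuracy $\theta$, for every scale $\theta\ge\eps$. This takes about $nk/\eps$ queries.

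Suppose that an optimal element beats our greedy choices by a factor of $1+\theta$. We usually miss it, and lose a $\theta$ fraction of its share of the optimum. However, we find it with probability about $\theta$. When we do, all the later steps compete with one optimal element fewer, and this gain pays for the loss.

There are two difficulties. First, elements tested in the same query affect each other's marginals, so we make them part of the solution and check that they earn their place. Second, the run then depends on which elements are tested, and we must show that this dependence is negligible.

\subsection{The algorithm}

Let $\gamma=\eps v/L$, $\delta=\gamma/(20k)$ and $\kappa_0=\lceil\max\{L,\eps k\}\rceil$. The algorithm maintains a sampler for a random set $A$ and an integer $\kappa$, such that $|A|\le k-\kappa$ always holds. Initially, $A=\varnothing$ and $\kappa=k$. Given $A$, let
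\[
F(x)=\E[f(A\cup R(x))]\qquad\text{and}\qquad G_x(i)=F(x\vee\one_{\{i\}})-F(x)=(1-x_i)\,\partial_iF(x)\enspace.
\]
Every query uses fresh samples of $A$ and $R(x)$. To \emph{measure} $i$ to accuracy $\delta$ is to estimate $G_x(i)$ using $O(L/\delta^2)$ queries of $A\cup R(x)\cup\{i\}$ and of $A\cup R(x)$. By Hoeffding's inequality, the error exceeds $\delta$ with probability at most $e^{-L}$. Measurements have accuracy $\delta$ unless stated otherwise. A \emph{plain step of mass $\tau\in[0,1]$} measures all the elements to accuracy $\gamma$, takes the best one $h$, and increases $x_h$ by $\tau(1-x_h)$.

While $\kappa\ge4\kappa_0$, the algorithm runs a \emph{phase} (Algorithm~\ref{alg:phase}) of length $m=\lfloor\kappa/4\rfloor$. After the last phase, if $\eps k\le L$, it makes $\kappa$ plain steps of mass $1$ starting from $x=0$, and adds their elements to $A$. If $\eps k>L$, it skips these $\kappa$ steps. The algorithm aborts and outputs $\varnothing$ if it is about to exceed its query budget, query an infeasible set, or make $\kappa$ negative.

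A phase uses the following parameters. Let $b_0=mv/(kL)$, and note that $b_0\ge\gamma$. The \emph{levels} are the numbers $b\in[\gamma,m]$ of the form $2^sb_0$ with $s\in\mathbb{Z}$. We set
\[
Q=\Big\lceil\frac{nL^5}{b_0\gamma}\Big\rceil\enspace,\qquad p_b=\min\Big\{1,\frac b{b_0}\Big\}\enspace,\qquad y_b=\frac{L^3(1+b)}{Qb^2}\enspace.
\]

\begin{algorithm}[ht]
\DontPrintSemicolon
Let $x\leftarrow0$ and $\cP\leftarrow\varnothing$ (the \emph{pool}). For every element $i$ and level $b$, independently create a live \emph{probe} $(i,b)$ with probability $p_b$.\;
\For{$j=1$ \KwTo $m$}{
\textbf{Pour.} Increase $x_i$ by $y_b$ for every live probe $(i,b)$. Let $\mu_j$ be the total increase, $x^{(j)}$ the resulting vector, and $G_j=G_{x^{(j)}}$.\;
\textbf{Sample.} Put each element in $\cS_j$ independently with probability $n^{-1/2}$. Measure these elements, and let $\lambda_j$ be the maximum of $0$ and their measurements.\;
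\textbf{Scout.} Query $Q$ fresh sets $A\cup R$ with $R\sim R(x)$. For every $i$ with a live probe, let $\hat G_j(i)$ be the average over these queries of the answer times $\one[i\in R]/x_i-1$.\;
\textbf{Promote.} Add $i$ to $\cP$ if some live probe $(i,b)$ and some $j'\le j$ obey $\sum_{l=j'}^{j-1}(\hat G_l(i)-\Lambda_l)+\hat G_j(i)-\lambda_j\ge b/2$.\;
\textbf{Select.} Measure the elements of $\cP\setminus\cS_j$. Select the element $h_j\in\cP\cup\cS_j$ with the largest measurement, breaking ties in a fixed order. Let $\Lambda_j$ be the maximum of $0$ and this measurement, and set $x_{h_j}\leftarrow1$.\;
\textbf{Kill.} Kill the probes of all the elements of $\cP\cup\{h_j\}$, and every live probe $(i,b)$ with $\sum_{l\le j}(\Lambda_l-\hat G_l(i))>7b$.\;
}
Let $M=m+\sum_{j\le m}\mu_j$, and make a plain step of mass $\lceil M\rceil-M$.\;
Replace $A$ by $A\cup B$, where $B$ is an independent rounding of $x$ by Lemma~\ref{lem:round} with $r=\lceil M\rceil$. Decrease $\kappa$ by $\lceil M\rceil$.\;
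\caption{\texttt{Phase}$(m)$}\label{alg:phase}
\end{algorithm}

Note that $\Lambda_j\ge\lambda_j\ge0$ and that $\hat G_j(i)$ is an unbiased estimate of $G_j(i)$. There are at most $L$ levels. There are also at most $L$ phases, since each phase decreases $\kappa$ by at least $\kappa/5$.

\begin{observation}\label{obs:mass}
In the loop of a phase, $x_i\le k^2/n$ for every element $i$ not yet selected in this phase. Moreover, if every level $b$ has at most $2np_b$ probes, then the sums over all the probes obey $\sum by_b\le\gamma$ and $\mu_1=\sum y_b\le8/L^2$.
\end{observation}
\begin{proof}
Since $p_b(1+b)/b\le2/b_0$, we have $np_b\cdot by_b\le2\gamma/L^2$. The second claim follows because there are at most $L$ levels and $\sum_b1/b\le2/\gamma$. For the first claim, $p_b\ge\gamma/b_0\ge\eps$, so $m\sum_by_b\le4m/(L^2n\eps)\le k^2/n$.
\end{proof}

\subsection{Analysis}

Assume that $v/16\le\OPT\le v$, and fix an optimal set $O$ of size $k$. For the analysis, we let the algorithm complete each phase without aborting. Let $\cG$ be the event that the following properties hold throughout the run. If one of them fails in some phase, we end the run after this phase.
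\begin{enumerate}
\item[(G1)] Every level $b$ has at most $2np_b$ probes.
\item[(G2)] Every measurement has its stated accuracy.
\item[(G3)] For every probe $(i,b)$ and every interval of steps at whose beginnings it is alive, the sum of $\hat G_l(i)-G_l(i)$ over the interval is at most $b/8$ in absolute value.
\item[(G4)] Every sample $\cS_j$ avoids $O$ and has at most $2\sqrt n$ elements. At most $L\sqrt n$ elements have a larger $G_j$ value than all the elements of $\cS_j$.
\item[(G5)] Every query is feasible.
\end{enumerate}
The proof of the next lemma consists of concentration bounds and counting, and appears in Appendix~\ref{app:good}.

\begin{lemma}\label{lem:good}
The event $\cG$ fails with probability $O((kL)^{-2})$. The same bound holds for a failure within one phase, given the state at its beginning. Under $\cG$, the algorithm does not abort.
\end{lemma}

For a finite real sequence $z$, let $U(z)$ be the largest sum of an interval of $z$, and let $-D(z)$ be the smallest sum of a prefix of $z$. Empty intervals and prefixes are allowed, so $U(z),D(z)\ge0$.

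Consider a phase and an element $o\in O$ that was not selected in an earlier phase. Let $z$ be the sequence of values $\partial_oF(x^{(j)})-\Lambda_j$ over the steps strictly before $o$ is selected, or over all $m$ steps if it is not selected. We define
\[
W_o=\max\{0,\,3U(z)-D(z)\}\enspace.
\]
We will see that $W_o$ bounds the loss from overlooking $o$. The gain from finding optimal elements is captured by
\[
s=\frac1{k^2}\sum_{\text{phases}}m\cdot|\{o\in O: o\text{ is first selected in this phase}\}|\le\frac14\enspace.
\]

\begin{lemma}\label{lem:path}
Under $\cG$, the output sampler obeys
\[
\OPT-\E_A[f(A)]\le\Big(\frac1e-\frac1{60k}-\frac s{12}\Big)\OPT+\frac3k\sum_{\text{phases}}\sum_oW_o+O(\eps v)\enspace.
\]
\end{lemma}
\begin{proof}
We follow the gap $P=\OPT-F(x)$. It starts at $\OPT$, and by Lemma~\ref{lem:round}, rounding does not increase it. For every step, let $a$ be the minimum of $k/2$ and the number of elements of $O$ selected in earlier phases, and let $K=k-a$. A selected element has marginal $0$ from then on. If there is at least one phase, then $k\ge4L$, so we may assume $K\ge100$ when discussing phases.

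\emph{A step of a phase.} Let $P$ and $P'$ be the gaps before and after step $j$. Let $\mu_{j+1}$ be the sum of $y_b$ over the probes that survive this step (also for $j=m$). The \emph{credited mass} of the step is $\tau_j=1+\mu_{j+1}$. It lies in $[1,1.01]$ and is non-increasing in $j$. Define
\[
\mathrm{loss}_j=\sum_{(i,b)\text{ survives step }j}y_b(\Lambda_j-G_j(i))\enspace,\qquad\mathrm{adv}_j=\sum_{o\in O\text{ unselected after step }j}(G_j(o)-\Lambda_j)\enspace.
\]
By concavity, pouring gains at least $y_bG_j(i)\ge0$ for every live probe. Selecting $h_j$ gains $G_j(h_j)\in[\Lambda_j-\delta,\Lambda_j+\delta]$. Thus, $P-P'\ge\tau_j\Lambda_j-\mathrm{loss}_j-\delta$.

Submodularity bounds the gap just after pouring by $\sum_{o\in O}G_j(o)$. At most $K$ elements of $O$ are unselected at that point, so
\[
P'+\Lambda_j-\delta\le\sum_{o\in O}G_j(o)\le K\Lambda_j+\mathrm{adv}_j+\delta\enspace.
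\]
Eliminating $\Lambda_j$ from the last two inequalities yields
\begin{equation}\label{eq:step}
P'\le\omega_j\Big(P+\frac{\tau_j\,\mathrm{adv}_j}{K-1}+\mathrm{loss}_j+2\delta\Big)\enspace,\qquad\text{where }\omega_j=\Big(1+\frac{\tau_j}{K-1}\Big)^{-1}\enspace.
\end{equation}
Using $\ln(1+u)\ge u-u^2/2$ and $1/K\ge1/k+a/k^2$, we get $\ln(1/\omega_j)\ge\tau_j(1/k+(a+1/3)/k^2)$.

\emph{Other steps.} Some element has marginal at least $P/K$. Hence, a plain step of mass $\tau$ gives $P'\le\omega P+2\gamma$ with $\omega=1-\tau/K$, and we credit it with mass $\tau$. A skipped step gives $P'\le\omega P+2v/k$ with $\omega=1-1/K$, and we credit it with mass $\tau=1$. In both cases $\ln(1/\omega)\ge\tau(1/k+a/k^2)$, and $a$ can be replaced by $a+1/3$ when $\tau=1$. There are $O(L)$ plain steps and $O(\eps k)$ skipped steps. Their additive errors, together with the terms $2\delta$ of~\eqref{eq:step}, sum to $O(\eps v)$.

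\emph{The product of the factors.} A phase is credited with all the capacity it consumes, except for at most $\mu_1\le8/L^2$. Thus, the total credited mass is at least $k-8/L$. At least half of it comes from steps other than those that close a phase.

A phase of length $m$ consumes capacity at most $2m$ and leaves at least $2m$, so the steps after it have credited mass at least $m$. The cap $k/2$ decreases $a$ by a factor of at most $2$. Hence, $\sum\tau a/k^2\ge s/2$, where the sum is over all the steps. Altogether,
\[
\prod\omega\le\exp\Big(-1-\frac1{10k}-\frac s2\Big)\le\frac1e-\frac1{60k}-\frac s{12}\enspace.
\]

\emph{The remaining terms.} Fix a phase. When we unroll the recursion, the additive terms of its step $j$ are multiplied by $\Omega_j$, the product of the factors $\omega$ of this step and all later steps of the run. We have $\Omega_1\le\dots\le\Omega_m\le\min\{1,2\Omega_1\}$. We claim that, for $w_j=\Omega_j\tau_j$ and also for $w_j=\Omega_j$, every sequence $z=(z_1,\dots,z_J)$ with $J\le m$ obeys
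\begin{equation}\label{eq:abel}
\sum_{j\le J}w_jz_j\le\max\{0,\,3U(z)-D(z)\}\enspace.
\end{equation}
Indeed, the sequence $w_j-\Omega_1$ is non-negative, and its first term plus its total upward variation is at most $2\Omega_1$. Its level sets therefore express it as a non-negative combination of indicators of intervals, with total coefficient at most $2\Omega_1$. The left side of~\eqref{eq:abel} is thus at most $\Omega_1(\sum_jz_j+2U(z))$, and $\sum_jz_j\le U(z)-D(z)$.

Since $G_j(o)\le\partial_oF(x^{(j)})$, Inequality~\eqref{eq:abel} bounds the contribution of the terms $\mathrm{adv}_j$ by $\frac1{K-1}\sum_oW_o\le\frac3k\sum_oW_o$.

Finally, consider a probe $(i,b)$ that survives step $j$. It was neither killed nor promoted, so $\sum_{l\le j}(\Lambda_l-\hat G_l(i))\in[-b/2,7b]$. By (G3), every interval sum of $\Lambda_l-G_l(i)$ over the steps that it survives is at most $8b$. Inequality~\eqref{eq:abel} and Observation~\ref{obs:mass} now bound the contribution of the terms $\mathrm{loss}_j$ by $24\sum by_b\le24\gamma$. Over all the phases, this is $O(\eps v)$.
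\end{proof}

The next lemma shows that the loss from overlooking $o$ is proportional to the probability of finding it. This is the only place where we need the function $f$ to be fixed in advance of the algorithm's choice of probes.

\begin{lemma}\label{lem:shadow}
Fix the state at the beginning of a phase and an element $o\in O$ not selected so far. Let $\cG'$ be the event that \textup{(G1)--(G5)} hold in this phase. Then
\[
\E[W_o\cdot\one_{\cG'}]\le6b_0\cdot\Pr[o\text{ is selected in this phase}]+O(\gamma)\enspace.
\]
\end{lemma}
\begin{proof}
Consider a \emph{shadow run} of the loop, in which $o$ is removed from the samples and ignored in the Select line. The probes of $o$ still pour mass as usual. We couple the shadow run with the real one, so that under $\cG'$ they agree on all the steps before $o$ is selected.

In the shadow run, let $z_j=\partial_oF(x^{(j)})-\Lambda_j\le v$. Let $U_j$ and $D_j$ be the values of $U$ and $D$ on $(z_1,\dots,z_j)$, and define
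\[
\Xi=\max\{U_j:0\le j\le m,\ D_j\le3U_j\}\enspace.
\]

\emph{The law of $\Xi$ hardly depends on the probes of $o$.} Let the \emph{public transcript} consist of the probes created for the other elements, the samples, the sets $R\setminus\{o\}$ of all the queries, and the answers. It determines all the values $\Lambda_j$ and all the coordinates of $x^{(j)}$ other than $x_o$. As $\partial_oF$ does not depend on $x_o$, it also determines $\Xi$.

Fix the set $\mathcal B$ of levels at which $o$ has probes, and compare with the case $\mathcal B=\varnothing$. Given the past and $R\setminus\{o\}$, the mean of an answer changes by at most $x_of(\{o\})\le k^2v/n$. All the other public items have the same conditional law in both cases. The means lie in $[0,1/2]$, so each answer contributes at most $2(k^2v/n)^2$ to the Kullback-Leibler divergence between the public transcripts.

The loop always makes at most $mQ+mn\cdot O(L/\delta^2)=O(nk^5L^8/v^2)$ queries. By the chain rule, the divergence is $O(k^9L^8/n)$. By Pinsker's inequality and $n\ge(kL)^{11}$, the total variation distance is at most some $\zeta=O(1/(kL))$. Note that $b_0\zeta=O(\gamma)$.

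\emph{A probe at the right level finds $o$.} Suppose that $\cG'$ holds, the probe $(o,b)$ exists, $U_j\ge b$ and $D_j\le6b$. We claim that the real run selects $o$ by step $j$. Assume otherwise, so that the two runs agree up to step $j$.

We have $0\le\partial_oF(x^{(l)})-G_l(o)\le k^2v/n\le\delta$ and $m\delta\le b/80$. By (G3), while the probe is alive, every interval sum of $\hat G_l(o)-\Lambda_l$ is within $b/4$ of the corresponding sum of $z_l$. Since $D_j\le6b$, the probe is not killed in the first $j$ steps unless $o$ has entered the pool.

Let $[j_1,j_2]\subseteq[1,j]$ be an interval on which $z$ sums to at least $b$. Let $j'$ be the first step at which the sum starting from $j_1$ reaches $3b/4$. As $\lambda_{j'}\le\Lambda_{j'}$, the element $o$ is in the pool after the Promote line of step $j'$. The sum of $z$ over $[j',j_2]$ is at least $b/4$, so some $l\in[j',j_2]$ has $z_l\ge b/(4m)>2\delta$. The measurement of $o$ in step $l$ then exceeds $\Lambda_l$, which is a contradiction.

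\emph{Combining the two facts.} Suppose that $\cG'$ holds and $W_o>0$, and let $J$ be the number of steps before $o$ is selected (or $m$ if it is not). Then $D_J<3U_J$, so $U_J\le\Xi$. We also have $U_J<b_0$. Otherwise, there is a level $b\ge b_0$ with $b\le U_J<2b$. The probe $(o,b)$ exists because $p_b=1$, so $o$ would be selected by step $J$. Hence, $W_o\le3\min\{\Xi,b_0\}$ under $\cG'$.

Let $\ell$ be the level with $\ell\le\Xi<2\ell$. If there is no such level, then $\Xi<2\gamma$, and we let $p_\ell=0$ and $\ell\notin\mathcal B$. In both cases, $\min\{\Xi,b_0\}\le2b_0p_\ell+2\gamma$. Under $\cG'$, the element $o$ is selected whenever $\ell\in\mathcal B$. Writing $\E_\varnothing$ for expectation in the shadow run with $\mathcal B=\varnothing$, we get
\[
\Pr[o\text{ is selected}]\ge\E_\varnothing[p_\ell]-\zeta-\Pr[\neg\cG']\quad\text{and}\quad\E[\min\{\Xi,b_0\}]\le2b_0\E_\varnothing[p_\ell]+2\gamma+b_0\zeta\enspace.
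\]
The lemma follows since $b_0\Pr[\neg\cG']=O(\gamma)$ by Lemma~\ref{lem:good}.
\end{proof}

We can now prove the two theorems of this section.

\begin{proof}[Proof of Theorem~\ref{thm:offline}]
The abort rule guarantees feasibility and the query bound. Summing Lemma~\ref{lem:shadow} over the phases and over $O$, and recalling that $b_0=mv/(kL)$, gives
\[
\E\Big[\one_{\cG}\cdot\frac3k\sum_{\text{phases}}\sum_oW_o\Big]\le\frac{18v}L\,\E[s]+O(\eps v)\enspace.
\]
As $\OPT\ge v/16$ and $L$ is large, the first term is at most $\OPT\cdot\E[s]/12$. It is therefore cancelled when we take expectations in Lemma~\ref{lem:path}. The failure of $\cG$ costs only $O(v)\cdot\Pr[\neg\cG]=O(\eps v)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stoch}]
We first simulate a sign oracle. Clip each observation to $[-B,B]$, where $B=\Theta(\sqrt{\log(nT)})$ is large enough, and draw a sign whose mean is the clipped value divided by $B$. Given the past, this mean is within $T^{-2}$ of $f(S_t)/B$. Up to an event of probability $1/T$, we thus have a sign oracle for $f/B$. We replace $f$ by $f/B$, which changes the regret by a factor of $B$.

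Let $L$ be a large enough multiple of $\log(nT)$. We add dummy elements, which are omitted when a set is played, until $n\ge(kL)^{11}$. It remains to obtain regret $\tO(\sqrt{nkT})$ for the new value of $n$. We may assume that $\OPT\ge1/T$.

Next, we find $v$. For $v=1,1/2,1/4,\dots$ down to $1/T$, run Theorem~\ref{thm:offline} $L$ times with a small constant $\eps$, and estimate the value of each output sampler to within $v/32$. Stop once an estimate is at least $3v/32$. If the estimates are accurate, stopping implies $\OPT\ge v/16$. For the guess with $v/2<\OPT\le v$, each sampler has value at most $v$ and expected value at least $v/4$, so its value is at least $v/8$ with probability at least $1/7$. Hence, with probability $1-O(1/T)$, the search stops with $v/16\le\OPT\le v$.

The search takes $\tO(nk/\OPT^2)$ rounds, and every round has regret at most $\OPT$. Its regret is therefore at most $\min\{T\cdot\OPT,\tO(nk/\OPT)\}=\tO(\sqrt{nkT})$.

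If $v\le\sqrt{nk/T}$, any continuation has regret at most $\sqrt{nkT}$. Otherwise, run Theorem~\ref{thm:offline} with $\eps=\max\{1/(kL),\sqrt{nk/T}/v\}$, padding the run so that it uses exactly its query budget. These rounds have regret $\tO(nk/(\eps v))=\tO(\sqrt{nkT})$. In each remaining round, play a fresh sample of $A$. Such a round has expected regret at most $O(\eps v)-\OPT/(60k)$. This is non-positive if $\eps=1/(kL)$, and is $O(\sqrt{nk/T})$ otherwise.
\end{proof}

\section{Lower Bounds}\label{sec:lb}

In this section, we show that both our algorithms are optimal. The bounds hold for all learners, regardless of their running time.

\subsection{Adversarial setting}

\begin{theorem}\label{thm:advlb}
There is an absolute constant $k_0$ such that, for all $k\ge k_0$, $n\ge k^3$ and $T\ge1$, every learner has regret $\Omega(\min\{T,(nk)^{1/3}T^{2/3},nk^3\})$ against some adversary.
\end{theorem}

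In a symmetry gap instance, sets that contain few elements of a hidden optimum $O$ reveal nothing about $O$. We lower the value of such sets to $\Omega(\eps)$ below the benchmark. To preserve submodularity, we must then let the elements of $O$ stand out by about $\eps/k$ somewhere, and we do so only in sets of size at most $k/2$, which are costly to play.

A learner could still test a few elements intensively, as in Section~\ref{sec:stoch}. The adversary prevents this by removing the signal from every element that has been tested often.

Below, $C$ denotes absolute constants, and $k$ is large enough. Let $r=17$, $K=k-r$ and $q=1-1/K$. Fix a smooth non-decreasing function $y$ that equals $0$ on $(-\infty,1/4]$ and $1$ on $[1/2,\infty)$. For $\lambda\in[0,\eps]$ and integers $x\ge0$, define
\[
\Psi(x)=1-q^x(1+\lambda y(x/k))\qquad\text{and}\qquad\chi(x)=Kq^{x+1}\big(y((x+1)/k)-y(x/k)\big)\enspace.
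\]
We write $\Delta\Psi(x)=\Psi(x+1)-\Psi(x)$. Note that $0\le\chi\le C$, and that $\chi(x)=0$ unless $k/4-1<x<k/2$.

Let $O$ be a set of size $k$, and let $I\subseteq O$ be a set of \emph{silenced} elements. For a set $S$, put $j=|S\cap O|$, $e=\max\{0,j-r\}$ and $x=|S|-e$, and define
\begin{equation}\label{eq:h}
h_{\lambda,I}(S)=\Psi(x)+e\,\Delta\Psi(x)+\frac\lambda K\chi(x)\big(|S\cap(O\setminus I)|-r\big)+\frac\eps{100}(1-q^{|S|})\enspace.
\end{equation}
The next lemma is verified by computing first and second differences, which we do in Appendix~\ref{app:h}.

\begin{lemma}\label{lem:h}
There are absolute constants $\eps_0,\varphi>0$ such that, whenever $0\le\lambda\le\eps\le\eps_0$ and $|I|\le\varphi k$, the function $h_{\lambda,I}/2$ is a reward function and $h_{\lambda,I}(O)\ge1$.
\end{lemma}

We now describe the adversary. Call a round \emph{exploring} if $|S_t|\le k/2$. Let $M=\lceil k^2/\eps^2\rceil$ and $Q=\lceil cnk/\eps^2\rceil$, where $c>0$ is a small constant chosen below. Let $X_t$ be the set of elements that were played in at least $M$ exploring rounds before round $t$. The adversary picks $O$ uniformly at random. In round $t$, it draws a fresh uniform $\xi\in[0,1]$ and uses
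\[
f_t=\tfrac\xi2\cdot h_{\eps(1-\xi),\,O\cap X_t}\enspace.
\]
It \emph{stops}, and uses the zero function from then on, once (i) there have been $Q$ exploring rounds, (ii) $|O\cap X_t|>\varphi k$, or (iii) a played set has contained more than $r$ elements of $O$.

\begin{lemma}\label{lem:perround}
Assume $C_1/k\le\eps\le\eps_0$ for a large enough constant $C_1$. Consider a round before the adversary stops, and a feasible set $S$ with $|S\cap O|\le r$. Then $\E_\xi[\alpha f_t(O)-f_t(S)]\ge\eps/50$. If $|S|\le k/2$, then this expectation is at least $1/50$.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:h} gives $\E_\xi[f_t(O)]\ge1/4$. By~\eqref{eq:h}, $h_{\lambda,I}(S)\le\Psi(|S|)+\eps/100$. This is at most $1-q^k(1+\lambda)+\eps/100$, where $q^k\ge1/e-C/k\ge1/3$. Since $\E[\xi(1-\xi)]=1/6$, we get
\[
\E_\xi[f_t(S)]\le\frac\alpha4+\frac Ck+\frac\eps{400}-\frac\eps{36}\le\frac\alpha4-\frac\eps{50}\enspace.
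\]
If $|S|\le k/2$, then $h_{\lambda,I}(S)\le1-q^{k/2}+\eps/100\le1/2$, so $\E_\xi[f_t(S)]\le1/8\le\alpha/4-1/50$.
\end{proof}

It remains to show that the adversary is unlikely to stop because of (ii) or (iii). Consider a non-empty set $S$ of size $x$ with $|S\cap O|\le r$. The value observed by the learner is $\frac{H(x)}2(\xi+\beta\xi(1-\xi))$, where $H(x)=(1+\eps/100)(1-q^x)$ and
\begin{equation}\label{eq:beta}
\beta=\frac\eps{H(x)}\Big(-q^xy(x/k)+\frac{\chi(x)}K\big(|(S\cap O)\setminus X_t|-r\big)\Big)\enspace.
\end{equation}
For a set $O$ of size at most $k$, we define an \emph{ideal game} in which every non-empty set gets this feedback, whatever its intersection with $O$. The ideal game ends after $T$ rounds or $Q$ exploring rounds. Let $\Pr_O$ be the law of its transcript, including the learner's coins. The real game can be coupled to agree with the ideal one until (ii) or (iii) occurs.

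\begin{lemma}\label{lem:lr}
For every $J\subseteq O$ with $|J|\le r+1$ and every event $\mathcal E$, $\Pr_O[\mathcal E]\le C\cdot\Pr_{O\setminus J}[\mathcal E]^{3/4}$.
\end{lemma}
\begin{proof}
The parenthesis in~\eqref{eq:beta} vanishes for $x\le k/4-1$, and $H(x)\ge1/10$ otherwise. Thus, $|\beta|\le C\eps\le1/2$, after decreasing $\eps_0$ if necessary. For such $\beta$, the variable $\xi+\beta\xi(1-\xi)$ has density $((1+\beta)^2-4\beta z)^{-1/2}$ at $z\in[0,1]$. The ratio of the densities for two values $\beta,\beta'$ is therefore within $1\pm C|\beta-\beta'|$.

The values of $\beta$ under $O$ and $O\setminus J$ differ only in exploring rounds that contain an element of $J\setminus X_t$. There are at most $(r+1)M$ such rounds, and in each of them the difference is at most $C\eps/k$. Each such round multiplies the likelihood ratio by a factor within $1\pm C\eps/k$. Under $\Pr_{O\setminus J}$, this factor has conditional mean $1$, and hence, conditional fourth moment at most $1+C\eps^2/k^2$. The fourth moment of the full likelihood ratio is thus at most $(1+C\eps^2/k^2)^{(r+1)M}=O(1)$. The lemma follows by H\"older's inequality.
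\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:advlb}]
It suffices to consider $T\le nk^4/C_1^3$, since for a longer horizon the adversary can use the zero function in the extra rounds. Then $T\le n^{7/3}$. Let $\eps=\min\{\eps_0,(nk/T)^{1/3}\}$, and note that $\eps\ge C_1/k$.

We first bound the probability of (iii) in the ideal game. Let $J$ be a uniformly random subset of $O$ of size $r+1$. Given $O\setminus J$, the set $J$ is uniform among the subsets of this size of the other elements, and it has no effect on $\Pr_{O\setminus J}$. Hence, $\E[\Pr_{O\setminus J}[J\subseteq S_t]]\le(2k/n)^{r+1}$. By the union bound, Lemma~\ref{lem:lr} and Jensen's inequality,
\[
\Pr[|S_t\cap O|>r]\le k^{r+1}\cdot C(2k/n)^{3(r+1)/4}=O(n^{-(r+1)/6})=O(n^{-3})\enspace,
\]
where we used $k\le n^{1/3}$. So (iii) has probability $O(T/n^3)$.

Next, let $X$ be the final value of $X_t$ in the ideal game. We always have $|X|\le Qk/M\le2cn$. The same argument with $|J|=1$ gives $\E[|O\cap X|]\le k\cdot C(4c)^{3/4}$, which is at most $\varphi k/4$ for a small enough $c$. By Markov's inequality, (ii) has probability at most $1/4$.

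Thus, with probability at least $1/2$, the adversary stays active for all $T$ rounds or for $Q$ exploring rounds. By Lemma~\ref{lem:perround}, the conditional expected regrets of the rounds then sum to at least $\min\{\eps T,Q\}/50$. In every outcome, these conditional expectations are non-negative, except possibly in the single round that causes (iii), where the regret is at least $-1$. The expected regret with respect to $O$ is therefore at least
\[
\frac{\min\{\eps T,Q\}}{100}-O(T/n^3)=\Omega(\min\{T,(nk)^{1/3}T^{2/3}\})\enspace.
\]
Some fixed choice of $O$ attains this average, and it defines the required adversary.
\end{proof}

\subsection{Stochastic setting}

The lower bound matching Theorem~\ref{thm:stoch} follows from a standard argument, which we include for completeness.

\begin{theorem}\label{thm:stochlb}
For $n\ge5k$, every learner has regret $\Omega(\min\{T,\sqrt{nkT}\})$ on some linear reward function with standard Gaussian noise.
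\end{theorem}
\begin{proof}
Let $v=\min\{1,\frac12\sqrt{nk/T}\}$ and $f_O(S)=v|S\cap O|/k$, where $O$ is a uniformly random set of size $k$. Pick $o\in O$ uniformly, and let $N_o$ be the number of rounds in which $o$ is played. The expected total reward is $v\,\E[N_o]$.

If the learner is run on $f_{O\setminus\{o\}}$ instead, the expectation of $N_o$ is at most $kT/(n-k+1)\le5kT/(4n)\le T/4$. The average divergence of this run from the real one is at most $\frac{v^2}{2k^2}\cdot\frac{5kT}{4n}\le\frac5{32}$. By Pinsker's and Jensen's inequalities, $\E[N_o]\le T/4+T\sqrt{5/64}\le0.53T$. Hence, the regret is at least $vT/10$.
\end{proof}

\section{Conclusion}

In this work, we have determined the $(1-1/e)$-regret of cardinality constrained submodular bandits over large ground sets in two settings. It is $\tilde\Theta(\min\{T,\sqrt{nkT}\})$ in the stochastic setting and $\Theta(\min\{T,(nk)^{1/3}T^{2/3},nk^3\})$ against an adaptive adversary. Both results depend on whether a learner can profit from testing a few random elements very accurately. It can when the function is fixed, and it cannot when an adversary sees which elements are tested. We do not know which of the two behaviors holds for an oblivious adversary. We also made no attempt to optimize the conditions $n\ge k^{11}$ and $n\ge k^3$, and the exact regret for smaller ground sets remains open.

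\appendix

\section{Proof of Lemma~\ref{lem:md}}\label{app:md}

Let $D(u,p)=\sum_i(\sqrt{u_i}-\sqrt{p_i})^2/\sqrt{p_i}$ be the Bregman divergence of $-2\sum_i\sqrt{p_i}$. The algorithm starts at the uniform vector. After seeing $d$, it moves from $p$ to the maximizer $p'\in\cK$ of $\eta\langle p',d\rangle-D(p',p)$. The optimality of $p'$ gives
\[
\eta\langle u-p,d\rangle\le D(u,p)-D(u,p')+\big[\eta\langle p'-p,d\rangle-D(p',p)\big]\enspace.
\]
Write $\sqrt{p'_i}=\sqrt{p_i}(1+z_i)$ and $a_i=\eta\sqrt{p_i}\,d_i\le1/2$. The bracket equals
\[
\sum_i\sqrt{p_i}\,\big(a_i(2z_i+z_i^2)-z_i^2\big)\le\sum_i\sqrt{p_i}\,\frac{a_i^2}{1-a_i}\le2\eta^2\sum_ip_i^{3/2}d_i^2\enspace.
\]
Summing over the rounds and using $D(u,\one/n)\le2\sqrt n$ proves the lemma.

\section{Proof of Lemma~\ref{lem:good}}\label{app:good}

The numbers of probes, measurements and queries are polynomial in $n/v$. Since $L\ge C\log(n/v)$, individual failure probabilities of $e^{-\Omega(L)}$ are negligible after a union bound. All the estimates below hold given the state at the beginning of a phase.

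Property (G1) follows from Chernoff's bound since $np_b\ge n\eps\ge L$, and (G2) follows from the definition of a measurement.

For (G3), fix a probe $(i,b)$. In step $j$, if it is alive, then $x_i\ge jy_b$. Each scouting query then adds to the error a martingale difference of absolute value at most $2/(Qx_i)\le2b/L^3$ and variance at most $1/(Q^2x_i)$. The total variance is at most $\sum_{j\le m}1/(jQy_b)\le b^2/L^2$. By Lemma~\ref{lem:freedman}, all the prefix errors are at most $b/16$, except with probability $2e^{-\Omega(L^2)}$.

For (G4), the size bound follows from Chernoff's bound. The sample $\cS_j$ is drawn after $G_j$ is determined, so it misses the $\lceil L\sqrt n\rceil$ elements with the largest $G_j$ values with probability at most $e^{-L}$. The whole run has at most $k$ samples, so one of them meets $O$ with probability at most $k^2/\sqrt n\le(kL)^{-2}$.

For (G5), assume (G1). The set $R(x)$ contains at most $m$ selected elements, and the expected number of its other elements is at most $8m/L^2$. This number exceeds $2m$ with probability at most $e^{-m}\le e^{-L}$. Otherwise, the query has size at most $k-\kappa+3m+1\le k$. Also, $\lceil M\rceil\le2m\le\kappa$, so $\kappa$ stays non-negative.

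It remains to count the queries under $\cG$. Suppose that $i$ is promoted through the probe $(i,b)$. By (G3) and $\Lambda_l\ge\lambda_l$, the values $G_l(i)-\lambda_l$ sum to at least $3b/8>m\delta$ over some interval. So $G_l(i)>\lambda_l+\delta$ for some $l$, which means that $i$ has a larger $G_l$ value than all the elements of $\cS_l$. By (G4), the pool thus has at most $mL\sqrt n$ elements.

The loop of a phase therefore makes $O(k^2L\sqrt n)$ measurements. They use $O(k^4L^4\sqrt n/(\eps^2v^2))=O(nk/(\eps v^2))$ queries, as $1/\eps\le kL$ and $n\ge(kL)^{11}$. Scouting uses $mQ=O(nkL^7/(\eps v^2))$ queries per phase. The $O(L)$ plain steps use $O(nL^2/\gamma^2)=O(nkL^5/(\eps v^2))$ queries in total. Since there are at most $L$ phases, a budget of $O(nkL^8/(\eps v^2))$ queries suffices.

\section{Proof of Lemma~\ref{lem:h}}\label{app:h}

Write $h=h_{\lambda,I}$, $\theta=\eps/100$ and $w(x)=(1-\Psi(x))/K$. A direct calculation gives $w=\Delta\Psi+\lambda\chi/K$. Hence, Equation~\eqref{eq:h} has the two forms
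\begin{align}
h(S)&=\Psi(|S|)+\tfrac\lambda K\chi(|S|)\big(|S\cap(O\setminus I)|-r\big)+\theta(1-q^{|S|})&&\text{for }j\le r\enspace,\label{eq:low}\\
h(S)&=1-(k-j)w(x)-\tfrac\lambda K\chi(x)|S\cap I|+\theta(1-q^{|S|})&&\text{for }j\ge r\enspace.\label{eq:high}
\end{align}
As $\chi(0)=\chi(r)=0$, we get $h(\varnothing)=0$ and $h(O)\ge1$. We also get $h([n])\le1+\theta\le2$.

The smoothness of $y$ implies $|\Delta\chi|\le C/k$ and $|\Delta^2\chi|\le C/k^2$, as well as
\[
\Delta\Psi(x)=\frac{q^x}K(1\pm C\lambda)\qquad\text{and}\qquad\Delta^2\Psi(x)=-\frac{q^x}{K^2}(1\pm C\lambda)\enspace.
\]
For small $\eps_0$, the sequence $w$ is therefore positive, decreasing and convex. All the terms involving $\chi$ below vanish unless $x\le k/2$, and in that case $q^x\ge q^{|S|}\ge q^{3k/2}\ge e^{-2}$. The term $\theta(1-q^{|S|})$ has first differences $\theta q^{|S|}/K$ and second differences $-\theta q^{|S|}/K^2$. It can only help, and we omit it unless it is needed.

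\emph{Monotonicity.} Consider adding an element $u$ to $S$. If $j<r$, then~\eqref{eq:low} applies to both sets. The marginal is $\Delta\Psi(x)$ plus a $\chi$-term of size $O(\lambda/k)$, so it is positive.

If $j\ge r$, we use~\eqref{eq:high}. For $u\in O\setminus I$ the marginal is $w(x)>0$, and for $u\in I$ it is $\Delta\Psi(x)>0$. For $u\notin O$, it is
\[
-(k-j)\Delta w(x)-\tfrac\lambda K\Delta\chi(x)|S\cap I|+\theta q^{|S|}/K\enspace.
\]
The first term is non-negative. The second has size at most $C\eps\varphi/K$, so the third outweighs it when $\varphi$ is small enough.

\emph{Submodularity.} For distinct $u,u'\notin S$, we must show that the second difference $h(S\cup\{u,u'\})-h(S\cup\{u\})-h(S\cup\{u'\})+h(S)$ is non-positive. There are three cases.
\begin{itemize}
\item All four sets have at most $r$ elements of $O$. By~\eqref{eq:low}, the second difference is $\Delta^2\Psi(x)$ plus $\chi$-terms of size $O(\lambda/k^2)$, so it is negative.
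\item We have $j=r-1$ and $u,u'\in O$. Since $\Psi(x+1)+\Delta\Psi(x+1)=\Psi(x+2)$, the value of $h(S\cup\{u,u'\})$ differs from the formula~\eqref{eq:low} only by having $\chi(x+1)$ in place of $\chi(x+2)$. This adds a $\chi$-term of size $O(\lambda/k^2)$, so the previous argument applies.
\item We have $j\ge r$, so~\eqref{eq:high} applies to all four sets. If $u,u'\in O$, the second difference is $0$. If exactly one of them is in $O$, it is $\Delta w(x)<0$ or $\Delta^2\Psi(x)<0$. If neither is in $O$, it is
\[
-(k-j)\Delta^2w(x)-\tfrac\lambda K\Delta^2\chi(x)|S\cap I|-\theta q^{|S|}/K^2\enspace.
\]
The first term is non-positive. The second has size at most $C\eps\varphi/K^2$, so the third outweighs it when $\varphi$ is small enough.
\end{itemize}

\end{document}
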